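\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\def\GA{{\mathfrak{A}}}
\def\GS{{\mathfrak{S}}}
\def\BC{{\mathbf{C}}}
\def\BF{{\mathbf{F}}}
\def\BG{{\mathbf{G}}}
\def\BQ{{\mathbf{Q}}}
\def\BT{{\mathbf{T}}}
\def\BU{{\mathbf{U}}}
\def\BW{{\mathbf{W}}}
\def\BX{{\mathbf{X}}}
\def\BZ{{\mathbf{Z}}}
\def\tH{{\tilde{H}}}

\title{Reflection automizers for arbitrary Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

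Rouquier discovered that a finite simple group with an abelian Sylow
$p$-subgroup $P$ has an analogue of a Weyl group \cite{Ro}. If $p$ does not
divide the order of the Schur multiplier, and if outer automorphisms are
included, then the automizer of $\Omega_1(P)$ is an extension of an
irreducible reflection group. For groups of Lie type in characteristic
different from $p$, this goes back to Brou\'e, Malle and Michel \cite{BMM}.

We show here that, for $p\ge5$, the phenomenon does not require $P$ to be
abelian: it occurs in every finite simple group.

\smallskip
We attach to any finite $p$-group $P$ a characteristic elementary abelian
subgroup $T(P)$, equal to $\Omega_1(P)$ when $P$ is abelian. If $P$ is a
Sylow subgroup of the universal $p$-covering group of a simple group, then the
automizer of $T(P)$ is an extended reflection group, irreducible modulo the
center (Theorem \ref{th:main}). The one definition yields the $p$-torsion of
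a torus in non-defining characteristic, a long root subgroup in defining
characteristic, and the span of a maximal set of disjoint $p$-cycles in an
alternating group.

\smallskip
Rouquier mentions in \cite{Ro} the project of studying the automizers of
maximal elementary abelian $p$-subgroups of covering groups. These are the
subgroups that index the components of the cohomology variety \cite{Qu}. We
prove that if such an automizer has no non-trivial normal $p$-subgroup, then it
is an extended reflection group, unless the subgroup is the unipotent radical of
a parabolic subgroup in characteristic $p$ (Theorem \ref{th:maximal}).
There is no sporadic exception. The subgroup $5^4$ of the Monster, for
instance, carries the reflection group $\SL_2(25)$.

\smallskip
For arbitrary finite groups we obtain a normality theorem. A maximal elementary
abelian $p$-subgroup is normal modulo $O_{p'}$, unless its automizer contains
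a generalized reflection or an element $g\ne1$ with $(g-1)^3=0$
(Theorem \ref{th:general}).

The proofs rely on the classification of finite simple groups. The first two
theorems are false for $p=3$. Rouquier's question on non-principal blocks is
not treated.

\smallskip
The subgroup $T(P)$ is modelled on the center of Oliver's subgroup
$\mathfrak{X}(P)$ \cite{Ol}. In non-defining characteristic, the description
of $P$ by a torus and a relative Weyl group is known
(\cite{Ca}, \cite[\S 4.10]{GLS}, \cite{EnMi}), and so is the conjugacy of maximal
elementary abelian subgroups for most primes \cite[\S 4.10]{GLS}. We derive
what we need by a uniform $p$-adic argument, in which the Frobenius is factored
as in \cite{BrMo}. Broto, Levi and Oliver determine the automizers of what they
call large abelian $p$-subgroups of these groups \cite[\S 6]{BLO}, and
An, Dietrich and Litterick study elementary abelian subgroups at torsion primes
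\cite{ADL}.

\section{Notation and definitions}

Throughout, $p$ is a prime and $p\ge5$. For a $p$-group $Q$, the subgroup
generated by the elements of order $p$ is written $\Omega_1(Q)$. If a group
$X$ acts on a group containing $A$, the {\em automizer} $\Aut_X(A)$ is the
image of $N_X(A)$ in $\Aut(A)$. Maximality of elementary abelian $p$-subgroups
refers to inclusion.

Let $V$ be a finite vector space over a field $K$. A {\em reflection} is an
element $s\in\GL_K(V)$ such that $s-1$ has rank one, so transvections are
allowed. When no field is named, it is $\BF_p$.

A {\em reflection structure} for a subgroup $E$ of $\GL_{\BF_p}(V)$ is a pair
$(K,W)$, where $K$ is a subfield of $\End_{\BF_p}(V)$ normalized by $E$, and
$W$ is a normal subgroup of $E$ generated by reflections of the
$K$-vector space $V$.

An element $g\ne1$ of $\GL_{\BF_p}(V)$ is
\begin{itemize}
\item a {\em generalized reflection} if it has order prime to $p$ and $[V,g]$
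is a simple $\BF_p\langle g\rangle$-module;
\item {\em cubic} if $(g-1)^3=0$.
\end{itemize}

Let $P$ be a finite $p$-group. We call a subgroup $A$ of $P$ {\em rigid} if it
is normal, elementary abelian, and $\Aut_P(A)$ contains no cubic element.

\begin{lemma}
\label{le:rigid}
A rigid subgroup centralizes every normal subgroup of $P$ of class at most $2$.
There is a largest rigid subgroup $T(P)$, and it contains $\Omega_1(Z(P))$.
\end{lemma}

\begin{proof}
If $Q$ is normal of class at most $2$, then $[A,Q,Q,Q]\le[Q,Q,Q]=1$. This gives
the first assertion. In particular, two rigid subgroups $A$ and $B$ commute,
so $AB$ is normal and elementary abelian. If $g\in P$ and $(g-1)^3$ vanishes on
$AB$, then $g$ centralizes both $A$ and $B$. Hence $AB$ is rigid. Finally,
$\Omega_1(Z(P))$ is rigid.
\end{proof}

We will compute $T(P)$ through the following consequence.
\begin{equation}
\label{eq:compute}
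\begin{minipage}{0.85\textwidth}
If $Q\trianglelefteq P$ has class at most $2$, if $C_P(Q)\le Q$ and if
$\Omega_1(Z(Q))$ is rigid, then $T(P)=\Omega_1(Z(Q))$.
\end{minipage}
\end{equation}

\begin{lemma}
\label{le:lattice}
A finite group of automorphisms of a $\BZ_p$-lattice $L$ acts faithfully on
$L/pL$, and its image contains no cubic element.
\end{lemma}

\begin{proof}
Faithfulness is Minkowski's lemma. An element $g$ with cubic image
therefore has order $p$. The kernel of $\Phi_p(g)$ is a non-zero pure sublattice
of $L$, free over $\BZ_p[x]/(\Phi_p)$. Its reduction is a subspace of $L/pL$ on
which $g$ has minimal polynomial $(x-1)^{p-1}$. This contradicts $p-1>3$.
\end{proof}

\begin{lemma}
\label{le:maxrigid}
Let $A$ be a maximal elementary abelian $p$-subgroup of a finite group $X$, and
let $P$ be a Sylow $p$-subgroup containing $A$. If $\Aut_X(A)$ has no cubic
element, then $A=T(P)$.
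\end{lemma}

\begin{proof}
Put $N=N_P(A)$ and take $x\in N_P(N)$. Both $A$ and $A^x$ are normal in $N$, and
$A$ is rigid in $N$. They commute by Lemma \ref{le:rigid}, so $A^x=A$ by
maximality. Thus $N_P(N)=N$, which forces $N=P$. So $A\le T(P)$, and maximality
gives equality.
\end{proof}

\section{Main results and remarks}

Let $H$ be a non-abelian finite simple group of order divisible by $p$. Let $G$
be its universal $p$-covering group, that is, the quotient of its universal
central extension by the $p'$-part of the center. We have $G=H$, except
when $H=\PSL_n(q)$ with $p\mid(n,q-1)$ or $H=\PSU_n(q)$ with $p\mid(n,q+1)$
\cite[\S 6.1]{GLS}. Let $\tH$ be a subgroup of $\Aut(H)=\Aut(G)$ that contains
$H$ and whose index is a power of $p$. Let $P$ be a Sylow $p$-subgroup of $G$
and put $V=T(P)$.

\begin{thm}
\label{th:main}
The automizer $E=\Aut_\tH(V)$ has a reflection structure $(K,W)$ such that
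\begin{itemize}
\item $V^W=V\cap Z(G)$ and
\item $V/V^W$ is a simple $\BF_pW$-module.
\end{itemize}
If $H$ is of Lie type in characteristic $p$, then $\dim_KV=1$, $W=K^\times$
and $E=K^\times\rtimes\Gamma$ for a subgroup $\Gamma$ of $\Aut(K)$.
In all other cases one can take $K=\BF_p$.
\end{thm}

When $G=H$ and $P$ is abelian, this is the main theorem of \cite{Ro} for
$p\ge5$. We use that theorem only for ten sporadic cases.

\begin{thm}
\label{th:maximal}
Let $A$ be a maximal elementary abelian $p$-subgroup of $G$ with
$O_p(\Aut_G(A))=1$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\Aut_\tH(A)$ has a reflection structure $(K,W)$ with
$A^W=A\cap Z(G)$. The $\BF_pW$-module $A/A^W$ is semisimple, and it is simple if
$H$ is not an alternating group.
\item[(ii)] $H$ is of Lie type in characteristic $p$, and $A$ is the unipotent
radical of a parabolic subgroup.
\end{itemize}
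\end{thm}

For alternating groups and in non-defining characteristic, the proof gives (i)
for all maximal $A$, with one exception in type $E_8$ at $p=5$. Even there, the
automizer in $G$ is generated by reflections (Proposition \ref{pr:maxLie}).

The two theorems are proved in \S\ref{se:proof}, together with the following
dichotomy.

\begin{prop}
\label{pr:types}
There is a subgroup $Q$ of $P$, stable under all automorphisms of $G$ that
normalize $P$, of one of the following two types.
\begin{itemize}
\item[(a)] $Q=C_P(V)$ is abelian, $V=\Omega_1(Q)$, and $\Aut_G(V)$ contains a
generalized reflection. Unless $H=\PSL_2(p^f)$ with $f>1$, it contains one which
is a reflection.
\item[(b)] $G=H$, and $Q$ is non-abelian of class $2$ and exponent $p$.
\end{itemize}
\end{prop}

This allows us to pass to arbitrary finite groups.

\begin{thm}
\label{th:general}
Let $X$ be a finite group and $A$ a maximal elementary abelian $p$-subgroup of
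$X$. Then at least one of the following holds:
\begin{itemize}
\item $AO_{p'}(X)$ is normal in $X$;
\item $\Aut_X(A)$ contains a cubic element;
\item $\Aut_X(A)$ contains a generalized reflection.
\end{itemize}
If $X$ has no composition factor $\PSL_2(p^f)$ with $f>1$, then ``generalized
reflection'' can be replaced by ``reflection of order prime to $p$''.
\end{thm}

\begin{proof}
Factoring out $O_{p'}(X)$ preserves the maximality of $A$ and its automizer.
So we assume that $O_{p'}(X)=1$ and that $\Aut_X(A)$ has no cubic element. Let $S$ be a
Sylow $p$-subgroup of $X$ containing $A$. By Lemma \ref{le:maxrigid}, $A=T(S)$.

\smallskip
Suppose first that $X$ has no component, so that $R=O_p(X)$ contains $C_X(R)$.
Let $C$ be a critical subgroup of $R$ \cite[Theorem 5.3.11]{Go}. It is
characteristic in $R$, of class at most $2$, it satisfies $C_R(C)=Z(C)$, and no
non-trivial $p'$-automorphism of $R$ centralizes it. Hence $C_X(C)$ is a normal
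$p$-subgroup of $X$, and so $C_X(C)=Z(C)$. Lemma \ref{le:rigid} gives
$A\le\Omega_1(Z(C))$. Equality holds by maximality, and $A$ is normal in $X$.

\smallskip
Suppose now that $X$ has a component $L$. As $O_{p'}(X)=1$, we can write
$L=G/Z_0$, with $G$ as above and $Z_0\le Z(G)$. Take for $P$ the inverse image of
$S\cap L$, and let $\bar Q$ be the image in $L$ of the subgroup $Q$ of
Proposition \ref{pr:types}. It is normalized by $N_S(L)$. Its distinct
$S$-conjugates therefore lie in distinct components, and they generate a normal
subgroup of $S$ of class at most $2$. So $A$ centralizes $\bar Q$.

By maximality, $A$ contains $\Omega_1(\bar Q)$. This excludes type (b).
In type (a) we have $Z(G)\le Q$ and $C_P(Q)=Q$. Since $P\ne Z(G)$, it follows
that $\bar Q\not\le Z(L)$. As $A$ centralizes $\bar Q$, it normalizes $L$.

If $g\in P$ centralizes $\bar Q$, then $[V,g,g]\le[Z_0,g]=1$, so
$g\in C_P(V)=Q$. Since $\bar Q$ is normal in a Sylow subgroup of $L$, this shows
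that $\bar Q$ is a Sylow $p$-subgroup of $C_L(\bar Q)$. Put $Y=LA$ and
$B=\bar QA$. Then $B$ is an abelian Sylow $p$-subgroup of
$C_Y(\bar Q)=C_L(\bar Q)A$, with $B\cap L=\bar Q$ and $\Omega_1(B)=A$.

The group $Q$ is a Sylow $p$-subgroup of $C_G(V)$. By the Frattini argument,
the generalized reflection in (a) is induced by a $p'$-element $s_0\in N_G(Q)$.
By the Frattini argument in $N_Y(\bar Q)$, there is a $p'$-element $s\in N_Y(B)$
acting on $\bar Q$ as $s_0$ does. It lies in $L$, since $Y/L$ is a $p$-group.
So $[B,s]\le B\cap L=\bar Q$. Coprime action now gives
$$[B,s]=[B,s,s]=[\bar Q,s]\simeq[Q,s_0],$$
the last step because $Q=[Q,s_0]\times C_Q(s_0)$ and $Z_0\le C_Q(s_0)$. Applying
$\Omega_1$, we get an isomorphism $[A,s]\simeq[V,s_0]$ that matches the actions
of $s$ and $s_0$. Thus $s$ induces a generalized reflection of $A$, and a
reflection if $s_0$ does so on $V$.
\end{proof}

\begin{rem}
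Alternative (ii) of Theorem \ref{th:maximal} is needed. Take $H=\PSp_{2n}(p)$ with
$n\ge3$, and let $A=S^2(\BF_p^n)$ be the radical of a Siegel parabolic subgroup.
The automizer consists of maps $\lambda S^2g$. The perfect group $\SL_n(p)$ acts
absolutely irreducibly, so the only possible field is $K=\BF_p$. Let $g$ be
non-scalar and $v\in\bar\BF_p^n$ be generic. Then $\lambda S^2g-1$ sends $v^2$ to
$\lambda(gv)^2-v^2$, a tensor of rank $2$ which determines the plane
$\langle v,gv\rangle$. This plane varies with $v$, so the automizer contains no
reflection.
\end{rem}

\begin{rem}
The bound on $p$ cannot be lowered. For $p=3$, the definition gives
$T(P)=\Omega_1(Z(P))$. In $\GA_{12}$ this group has order $9$, and exactly one of
its lines is generated by a $3$-cycle, so Theorem \ref{th:main} fails.
Theorem \ref{th:maximal} fails for the subgroup $3^5$ of $Co_3$ and for the
subgroup $2^{11}$ of $J_4$. Their automizers $2\times M_{11}$ and $M_{24}$
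\cite{Atl} have absolutely irreducible perfect subgroups and contain no
reflection.
\end{rem}

\section{Proof of Theorems \ref{th:main} and \ref{th:maximal}}
\label{se:proof}

We establish the two theorems and Proposition \ref{pr:types} for each family of
simple groups in turn. In type (a), the subgroup $Q=C_P(V)$ is characteristic in
$P$, so its stability needs no proof.

\subsection{Lie type in non-defining characteristic}

Let $\BG$ be a simply connected simple algebraic group in characteristic
$\ell\ne p$. Let $F$ be a Steinberg endomorphism of $\BG$ such that $p$ divides
$|\BG^F|$. Suzuki and Ree groups are included. The Tits group is dealt with in
\S\ref{se:sporadic}. Otherwise, $G$ is a quotient of $\BG^F$ by a central
$p'$-subgroup, so we may work in $\BG^F$.

\subsubsection{The reflection group}

Let $\BT$ be a maximally split $F$-stable maximal torus, $\BW$ its Weyl group,
$Y$ its cocharacter lattice and $L=Y\otimes\BZ_p$. We write $L_\BQ$ for
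$L\otimes\BQ_p$, and similarly for sublattices. The group of $p$-elements of $\BT$
is isomorphic to $L_\BQ/L$, compatibly with $\BW$ and $F$.

For some $\delta\le3$, the map $F^\delta$ acts on $L$ as a positive power of
$\ell$. Therefore $F=u\phi$ on $L$, where $u\in1+p\BZ_p$, $u\ne1$, and $\phi$
normalizes $\BW$ and has finite order prime to $p$. By Lang's theorem, the actions
of $F$ on the $F$-stable maximal tori, transported to $\BT$, are the maps $u\tau$
with $\tau\in\BW\phi$.

Choose basic invariants of $\BW$ that are eigenvectors of $\phi$, with degrees
$d_i$ and eigenvalues $\eta_i$. Put $I=\{i\mid\eta_i=1\}$. We use the following
results of Springer and Lehrer--Springer, through an embedding of $\BQ_p$ in $\BC$
(\cite{LeSp}, see also \cite{GeMa}). They hold for any finite reflection group
$\BW$ and any $\phi$ of finite order normalizing it.
\begin{itemize}
\item The maximal members of the family of fixed spaces of elements of $\BW\phi$
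are conjugate under $\BW$ and have dimension $|I|$.
\item The group induced on such a space by its stabilizer in $\BW$ is a reflection
group with degrees $(d_i)_{i\in I}$. It is irreducible if $\BW$ is irreducible and
$I\ne\emptyset$.
\end{itemize}

Choose $\sigma\in\BW\phi$ such that $M=L^\sigma$ is maximal. The $p'$-part of an
element of $\BW\phi$ lies in $\BW\phi$ and fixes at least as much, so we may assume
that $\sigma$ is a $p'$-element. Put $W=N_\BW(M)/C_\BW(M)$.

We now replace $\BT$ by a torus on which $F$ acts as $u\sigma$. We have
$L=M\oplus[L,\sigma]$, and $u\sigma-1$ is invertible on the second summand. So the
Sylow $p$-subgroup $Q$ of $\BT^F$ is isomorphic to $M/(u-1)M$. Put
$V_0=\Omega_1(Q)\simeq M/pM$.

The order formula for $\BG^F$ says that its $\ell'$-part is, up to sign, the
determinant of $F-1$ on the space of indecomposable invariants of $\BW$. The
$\eta_i$ have order prime to $p$, so
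\begin{equation}
\label{eq:order}
v_p(|\BG^F|)=\sum_{i\in I}v_p(u^{d_i}-1)
=\sum_{i\in I}\bigl(v_p(u-1)+v_p(d_i)\bigr)=v_p(|Q|\,|W|).
\end{equation}
In particular $M\ne0$.

\subsubsection{Centralizers}

Let $A$ be an elementary abelian $p$-subgroup of $\BG$. It is {\em toral} if it
lies in a torus. We need three known facts.
\begin{itemize}
\item Unless $\BG$ has type $E_8$ and $p=5$, the group $A$ is toral and $C_\BG(A)$
is connected \cite[Theorem 2.28]{St}.
\item The component group of $C_\BG(A)$ is a $p$-group \cite[\S 3.1]{ADL}.
\item In type $E_8$ with $p=5$, a non-toral $A$ has order $5^3$, satisfies
$C_\BG(A)=A$, and has automizer $\SL_3(5)$ in $\BG$ \cite{Gr,ADL}.
\end{itemize}

\begin{lemma}
\label{le:E8}
Assume that $A$ is toral and that $C_\BG(A)$ is disconnected. Then $\BG$ has type $E_8$,
$|A|=5^2$, and all elements of $C_\BG(A)\setminus C_\BG(A)^\circ$ have order $5$.
\end{lemma}

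\begin{proof}
We are in type $E_8$ with $p=5$. Let $\BT'$ be a maximal torus containing $A$, and
identify its Weyl group with $\BW$. The component group of $C_\BG(A)$ is a
$5$-group and a quotient of $C_\BW(A)$. So each non-trivial component is the image
of a $5$-element of $C_\BW(A)$, which has order $5$. The Tits group is an extension
of $\BW$ by a $2$-group, hence that component contains an element
$n\in N_\BG(\BT')$ of order $5$.

The group $J=\langle A,n\rangle$ is non-toral, since a torus containing it would lie
in $C_\BG(A)^\circ$. Thus $|A|=5^2$ and $C_\BG(J)=J$. The trivial character of $J$
does not occur in the Lie algebra of $\BG$, and $N_\BG(J)$ permutes the other $124$
characters transitively. Each of them therefore has multiplicity $2$, and
$\dim C_\BG(A)=4\cdot2=8$. So $C_\BG(A)^\circ=\BT'$. Finally, $C_{\BT'}(n)\le J$ is
finite, hence every element of $n\BT'$ is $\BT'$-conjugate to $n$.
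\end{proof}

In type $E_8$ with $p=5$, the map $\phi$ is a scalar of order dividing $4$, so
$|I|$ is $4$ or $8$. Hence $C_\BG(V_0)$ is connected in all cases.

\subsubsection{The subgroup $T(P)$}

\begin{prop}
\label{pr:torus}
We have $\Aut_{\BG^F}(V_0)=W$. There is a Sylow $p$-subgroup $P$ of $\BG^F$
with $T(P)=V_0$ and $C_P(V_0)=Q$.
\end{prop}

\begin{proof}
Let $D=C_\BW(V_0)$. It is the Weyl group of the connected reductive group
$C_\BG(V_0)$, so it is generated by reflections. It is normalized by $\sigma$.
We claim that $D$ fixes $M$ pointwise.

Write $L_\BQ=U\oplus L_\BQ^D$ with $U=[L_\BQ,D]$. For $d\in D$, the fixed space of
$d\sigma$ is $U^{d\sigma}\oplus(L_\BQ^D)^\sigma$. So $U^\sigma$ is a maximal fixed
space for the coset $D\sigma$ acting on $U$. Its stabilizer in $D$ preserves $M$ and
acts trivially on $M/pM$, hence trivially on $M$ by Lemma \ref{le:lattice}. On the
other hand, the order of the group it induces on $U^\sigma$ is a product of
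$\dim U^\sigma$ degrees of $D$ on $U$, and these are at least $2$. So $U^\sigma=0$,
which proves the claim.

Let $x\in N_\BW(V_0)$. The element $x\sigma x^{-1}$ of $\BW\sigma$ is trivial on
$V_0$, so it lies in $D\sigma$ and fixes $M$. Its fixed lattice is $xM$, hence
$xM=M$. It follows that
$$\Aut_\BG(V_0)=N_\BW(V_0)/C_\BW(V_0)=W.$$
For $n\in N_\BG(V_0)$, the element $n^{-1}F(n)$ lies in the connected group
$C_\BG(V_0)$. So Lang's theorem gives $\Aut_{\BG^F}(V_0)=W$.

By (\ref{eq:order}), $Q$ is a Sylow $p$-subgroup of $C_{\BG^F}(V_0)$, and a Sylow
$p$-subgroup $P$ of $N_{\BG^F}(V_0)$ containing $Q$ is one of $\BG^F$. We have
$C_P(V_0)=Q$. Lemma \ref{le:lattice} shows that $V_0$ is rigid, and
(\ref{eq:compute}) applies.
\end{proof}

From now on we write $V$ for $V_0$. The reflections of $W$ on $M$ have order
dividing $p-1$, and they induce reflections on $V$. So $Q$ has type (a). The next
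lemma proves Theorem \ref{th:main} in this case, as $W=\Aut_G(V)$ is normal in
$\Aut_\tH(V)$.

\begin{lemma}
We have $V^W=V\cap Z(\BG^F)\ne V$, and $V^W$ contains every proper submodule of $V$.
\end{lemma}

\begin{proof}
We first show that $V^W=V\cap Z(\BG^F)$ and $[V,W]=V$. This is clear if $W$
contains a scalar other than $1$, in particular if $-1\in\BW$. In the remaining
types $A_n$, $D_{2n+1}$ and $E_6$, we have $\BW\phi=\BW\xi$ for a root of unity
$\xi\in\BZ_p^\times$. The element $\sigma\xi^{-1}$ of $\BW$ acts on $M$ as
$\xi^{-1}$, so we may assume that $\xi=1$. Then $M=L$ and $W=\BW$. The formula
$s_\alpha(v)=v-\alpha(v)\alpha^\vee$ shows that $V^W$ is the common kernel of the
roots, that is, $V\cap Z(\BG)$. It also shows that $[V,W]$ contains the images of
the coroots, and these span $V$ because $\BG$ is simply connected.

Let $U$ be a submodule of $V$. Split the reflections of $W$ on $M$ into the set
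$\Sigma_1$ of those that fix $U$ pointwise and the set $\Sigma_2$ of those $t$ with
$[V,t]\subset U$. This is a partition, since these reflections act semisimply on
$V$. For $s\in\Sigma_1$ and $t\in\Sigma_2$, the commutator $[s,t]$ is trivial on $U$
and on $V/U$. By Lemma \ref{le:lattice}, $s$ and $t$ commute.

Suppose that both sets are non-empty and take $t\in\Sigma_2$. By irreducibility,
the lines $[M_\BQ,s]$ with $s\in\Sigma_1$ span $M_\BQ$. They are stable under $t$,
which must act non-trivially on one of them. For this $s$ we get $[M,s]=[M,t]$, so
$[V,s]\subset U$, a contradiction. Hence $U\subset V^W$ or $U\supset[V,W]=V$.
\end{proof}

\subsubsection{Maximal elementary abelian subgroups}

Theorem \ref{th:maximal} in non-defining characteristic follows from the next
result.

\begin{prop}
\label{pr:maxLie}
Let $A$ be a maximal elementary abelian $p$-subgroup of $\BG^F$. Either $A$ is
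conjugate to $V$, or $\BG$ has type $E_8$, $|A|=5^3$ and $\Aut_{\BG^F}(A)$ is
$\SL_3(5)$ or $5^2\rtimes\SL_2(5)$. In all cases $\Aut_{\BG^F}(A)$ is generated by
reflections.
\end{prop}

\begin{proof}
Assume that $A$ is toral. It is central in $C_\BG(A)^\circ$, so it lies in an
$F$-stable maximal torus. Hence it is $\BG$-conjugate to a subgroup of
$(L/pL)^\tau$ for some $\tau\in\BW\phi$. Let $\tau'$ be the $p'$-part of $\tau$. Then
$(L/pL)^\tau\subset L^{\tau'}/pL^{\tau'}$, and $L^{\tau'}$ lies in a
$\BW$-conjugate of $M$. So there is $g\in\BG$ with $g^{-1}Ag\le V$. As $F$ fixes
$A$ and $V$ pointwise, $F(g)g^{-1}\in C_\BG(A)$.

No non-trivial component of $C_\BG(A)$ is $F$-stable. Indeed, such a component
would contain an $F$-fixed element, of order $p$ by Lemma \ref{le:E8}, against the
maximality of $A$. So the map $c\mapsto F(c)c^{-1}$ is bijective on the component
group, and hence surjective on $C_\BG(A)$ by Lang's theorem. Write
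$F(g)g^{-1}=F(c)c^{-1}$. Then $c^{-1}g$ lies in $\BG^F$ and conjugates $A$ into $V$,
hence onto $V$.

Assume that $A$ is not toral. Then $n\mapsto F(n)n^{-1}$ defines a $1$-cocycle of
$N_\BG(A)/A=\SL_3(5)$ with values in $A$, and $\Aut_{\BG^F}(A)$ is the set where it
vanishes. We have $H^1(\SL_3(5),\BF_5^3)=0$ \cite{Be}. So this set is the stabilizer
of a vector of $A$, and it is generated by transvections.
\end{proof}

\subsection{Alternating groups}

Let $H=\GA_n$, so that $\tH\ge\GS_n$, and let $r=\lfloor n/p\rfloor$. Let $Q$ be
generated by $r$ disjoint $p$-cycles. Its normalizer contains a Sylow $p$-subgroup
$P$, and $C_P(Q)=Q$. Its automizer $W=\BF_p^\times\wr\GS_r$ in $\GS_n$ is an
irreducible reflection group which lifts to $\GL_r(\BZ_p)$. So $V=Q$ by
Lemma \ref{le:lattice} and (\ref{eq:compute}). The square of a reflection of order
$p-1$ is a reflection in $\Aut_H(V)$, and $Q$ has type (a).

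Let $A$ be a maximal elementary abelian $p$-subgroup. It induces regular groups
$A_1,\dots,A_k$ on its non-trivial orbits, and $A=A_1\times\dots\times A_k$ by
maximality. The normalizer of $A_i$ in the symmetric group of its orbit induces
$\GL(A_i)$. So (i) of Theorem \ref{th:maximal} holds with $W=\prod_i\GL(A_i)$.

\subsection{Lie type in defining characteristic}
\label{se:defining}

Here $G=H=O^{p'}(\BG^F)$, where $\BG$ is an adjoint simple group in characteristic
$p$. Since $p\ge5$, the map $F$ is a Frobenius endomorphism, say for an
$\BF_q$-structure. The group $\BG^F/H$ is a normal $p'$-subgroup of $\Out(H)$, so
$\BG^F\le\tH$. Fix an $F$-stable Borel subgroup $\BT\BU$, and take $P=\BU^F$.

Let $\theta$ be the highest root and $\BX_\theta$ its root subgroup. Let
$\BU_\theta$ be generated by the root subgroups $\BX_\alpha$ with
$\langle\alpha,\theta^\vee\rangle>0$, and put $Q=\BU_\theta^F$. This is the
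unipotent radical of a parabolic subgroup, so $C_H(Q)\le Q$
\cite[Corollary 3.1.4]{GLS}. It has class at most $2$ and exponent $p$. It is stable
under $\BT^F\BU^F$ and under field and graph automorphisms, hence under all
automorphisms normalizing $P$.

The roots with $\langle\alpha,\theta^\vee\rangle=1$ are paired by
$\alpha\mapsto\theta-\alpha$, and the corresponding structure constants divide $6$.
So the commutator is a non-degenerate bilinear form on the vector space
$\BU_\theta/\BX_\theta$. The image of $Q$ is an $\BF_q$-form of that space.
Therefore $Z(Q)=\BX_\theta^F=Z(P)$, and (\ref{eq:compute}) gives
$V=\BX_\theta^F$. This is a line over $K=\BF_q$.

By the Frattini argument, the automizer of $V$ in $\BG^F$ is induced by
$N_{\BG^F}(P)=\BT^FP$. As $\BG$ is adjoint, $\ker\theta$ is connected, so
$\theta(\BT^F)=K^\times$. Thus $K^\times$ is a normal subgroup of $E$. Its normalizer
in $\GL_{\BF_p}(K)$ is $K^\times\rtimes\Aut(K)$, so $E=K^\times\rtimes\Gamma$.

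If $\BG$ is not of type $A_1$, then $Q$ has type (b). If $H=\PSL_2(q)$, then
$Q=P=V$, and multiplication by a generator of the group of squares of $K^\times$ is
a generalized reflection in $\Aut_H(V)$. It is a reflection if $q=p$. So $Q$ has
type (a).

\smallskip
Recall that a $p$-subgroup $R$ of a finite group $X$ is {\em radical} if
$R=O_p(N_X(R))$.

\begin{lemma}
\label{le:radical}
Let $A$ be a maximal elementary abelian $p$-subgroup of a finite group $X$ with
$O_p(\Aut_X(A))=1$. Then $A=\Omega_1(R)\le Z(R)$ for a radical $p$-subgroup $R$.
\end{lemma}

\begin{proof}
Let $R$ be a Sylow $p$-subgroup of $C_X(A)$. Maximality gives $\Omega_1(R)=A$. So
$N_X(R)$ normalizes $A$, and it maps onto $\Aut_X(A)$ by the Frattini argument.
Hence $O_p(N_X(R))$ centralizes $A$ and is equal to $R$.
\end{proof}

By the Borel--Tits theorem \cite[Corollary 3.1.5]{GLS}, a radical $p$-subgroup $R$
of $H$ is the unipotent radical of a parabolic subgroup. It is generated by root
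subgroups, which have exponent $p$, so $\Omega_1(R)=R$. This gives (ii) of
Theorem \ref{th:maximal}.

\subsection{Sporadic groups and the Tits group}
\label{se:sporadic}

Here $G=H$ and $\tH=\Aut(H)$. Orders and subgroup structures are taken from
\cite{Atl}.

\subsubsection{Abelian Sylow subgroups}

In this case $Q=P$, and all maximal elementary abelian $p$-subgroups are conjugate
to $V=\Omega_1(P)$. If $P$ is cyclic, then $\Aut_H(V)\ne1$ by Burnside's normal
complement theorem, and all assertions follow with $W=E$.

Otherwise $|P|=p^2$, and $E$ has the following irreducible normal reflection
subgroup, by \cite[\S 4.5]{Ro} for the sporadic groups.
$$\begin{array}{|c|c|c|}
\hline
H & p & W\\ \hline
J_2,\ Suz & 5 & W(G_2)\\ \hline
He,\ Fi_{22},\ Fi_{23},\ Fi_{24}',\ {^2F}_4(2)' & 5 & G_8\\ \hline
Co_1,\ Th,\ B & 7 & G_5\\ \hline
M & 11 & G_{16}\\ \hline
\end{array}$$
For the Tits group, apply Proposition \ref{pr:torus} to $\tH={^2F}_4(2)$, whose
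Sylow normalizer is $5^2{:}4\GS_4$.

It remains to find a reflection in $\Aut_H(V)$. In the first row, use the subgroup
$\GA_5\times D_{10}$ of $J_2\le Suz$. In the second, square a reflection of order
$4$ and use $|\Out(H)|\le2$. In the last two rows, $\tH=H$.

\subsubsection{Non-abelian Sylow subgroups}

The group $P$ is extraspecial of order $p^3$ and exponent $p$ for $HS$, $McL$, $Ru$,
$Co_2$, $Co_3$, $Th$ at $p=5$, for $He$, $ON$, $Fi_{24}'$ at $p=7$, for $J_4$ at
$p=11$ and for $M$ at $p=13$. There we put $Q=P$. In the six other cases, $P$ lies
in the following maximal subgroup $N$, and we put $Q=O_p(N)$.
$$\begin{array}{|c|c|c||c|c|c|}
\hline
H & p & N & H & p & N\\ \hline
Co_1 & 5 & 5^{1+2}{:}\GL_2(5) & B & 5 & 5^{1+4}{:}2^{1+4}.\GA_5.4\\ \hline
HN & 5 & 5^{1+4}{:}2^{1+4}.5.4 & M & 5 & 5^{1+6}{:}2J_2{:}4\\ \hline
Ly & 5 & 5^{1+4}{:}4\GS_6 & M & 7 & 7^{1+4}{:}(3\times2\GS_7)\\ \hline
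\end{array}$$
In every case $Q$ is extraspecial of exponent $p$ and $C_P(Q)\le Q$. So $V=Z(Q)$ by
(\ref{eq:compute}). In the six cases of the table we have $N=N_H(V)$, so $Q$ is stable
under the automorphisms normalizing $P$. Thus $Q$ has type (b). The non-trivial
elements of $V$ are conjugate in $H$, so $E=W=\BF_p^\times$, and Theorem
\ref{th:main} holds.

\smallskip
Let $A$ be as in Theorem \ref{th:maximal}, with $A\le P$. It is not cyclic:
otherwise it would be central in $P$ and the only subgroup of order $p$ of $P$, and
$P$ would be cyclic. In particular $A\ne V$. By Lemma \ref{le:maxrigid}, $p$
divides the order of $\Aut_H(A)$.

If $A$ has rank $2$, then $\Aut_H(A)$ contains two Sylow $p$-subgroups of
$\GL_2(p)$. These generate $\SL_2(p)$, and we take $W=\SL_2(p)$.

For larger rank we use Lemma \ref{le:radical}. The radical subgroups in the six
cases of the table are listed in \cite{AnOB1,AnOB2,SaUn,AnWi1,AnWi2}. Up to
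conjugacy, exactly four of them have the property that $\Omega_1(R)$ is central in
$R$ and of rank at least $3$. All four are elementary abelian and self-centralizing,
and their normalizers are as follows.
$$\begin{array}{|c|c|c|c|c|}
\hline
H & N_H(A) & K & \dim_KA & W\\ \hline
Co_1 & 5^3{:}(4\times\GA_5).2 & \BF_5 & 3 & \mathrm{O}_3(5)\\ \hline
Ly,\ B & 5^3.\SL_3(5) & \BF_5 & 3 & \SL_3(5)\\ \hline
M & 5^4{:}(3\times\SL_2(25)){:}2 & \BF_{25} & 2 & \SL_2(25)\\ \hline
\end{array}$$
These four groups have no outer automorphisms. In $Co_1$, the group $\GA_5$ acts as
$\Omega_3(5)$. Its normalizer $\BF_5^\times\times\mathrm{SO}_3(5)$ in $\GL_3(5)$
has order $480$, so it is the whole automizer, and it contains $\mathrm{O}_3(5)$ as a
normal subgroup. In $M$, the faithful module $A$ is the natural module of
$\SL_2(25)$, and the automizer normalizes its endomorphism field $K$. In each row,
$W$ is generated by reflections over $K$ and acts irreducibly over $\BF_p$. This
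completes the proofs.

\end{document}
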